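\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}

\title{Periodic B\"acklund lattice of the vector NLS equation and
algebro-geometric solutions of KP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\Real{\mathbb{R}}
\def\Comp{\mathbb{C}}
\def\<{\langle}
\def\>{\rangle}
\def\pa{\partial}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Pic}{Pic}
\let\phi=\varphi
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document} \maketitle

\begin{abstract}
The $K$-periodic lattice of B\"acklund transformations of the $N$-component
Nonlinear Schr\"odinger equation generates solutions of the KP equation.
V.E.~Adler asked whether all algebro-geometric solutions arise in this way.
We prove that the solutions so generated are exactly the algebro-geometric
solutions of rank one, singular spectral curves included. In arithmetic
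genus $g\ge1$ one can take $N=g$ and $K\le2g$, and both bounds are sharp.
A general solution of genus $g\ge3$ is generated with given $N,K$ if and
only if $2N\ge g+1$, $K\ge g+2$ and $N+K\ge2g+1$. Real spectral data on
smooth curves are realized by real lattices.
\end{abstract}

%--------------------------------------------------------------------------
\section{Introduction. Periodic lattice}\label{intro}

The vector Nonlinear Schr\"odinger equation (NLS) and the next flow of its
hierarchy are
\begin{gather}
\label{y}
 \psi_y=\psi_{xx}+2\<\psi,\phi\>\psi,\quad
 -\phi_y=\phi_{xx}+2\<\psi,\phi\>\phi,\\
\label{t}
\begin{split}
 \psi_t&=\psi_{xxx}+3\<\psi,\phi\>\psi_x+3\<\psi_x,\phi\>\psi,\\
 \phi_t&=\phi_{xxx}+3\<\psi,\phi\>\phi_x+3\<\psi,\phi_x\>\phi,
\end{split}
\end{gather}
where $\<\psi,\phi\>=\sum_{a=1}^N\psi^a\phi^a$. By \cite{KS,KSS,CL}, the
function $u=-2\<\psi,\phi\>$ solves the Kadomtsev-Petviashvili equation (KP)
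\begin{equation}\label{KP}
 4u_t=u_{xxx}-6uu_x+3q_y,\quad q_x=u_y.
\end{equation}
The B\"acklund transformations of (\ref{y}), (\ref{t}) form the lattice
\cite{SY,A94}
\begin{equation}\label{BT}
\begin{split}
 \psi_{j,x}&=\psi_{j+1}+\beta_j\psi_j+\<\psi_j,\phi_{j+1}\>\psi_j,\\
 -\phi_{j,x}&=\phi_{j-1}+\beta_{j-1}\phi_j+\<\psi_{j-1},\phi_j\>\phi_j
\end{split}
\end{equation}
with constant $\beta_j$. If $j\in\mathbb{Z}/K\mathbb{Z}$, then (\ref{y}),
(\ref{t}), (\ref{BT}) reduce to commuting ordinary differential equations
with $KN$ degrees of freedom. We say that a solution $u$ of KP is
\emph{of type $(N,K)$} if $u=-2\<\psi_0,\phi_0\>$ on some open set, for a
common solution of these equations with some $\beta_j$. Neither $N$ nor $K$
is required to be minimal, and $N$ can always be increased by adding zero
components. Except in Section \ref{real}, all functions are complex
analytic, and their domains are shrunk when necessary.

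Veselov and Shabat \cite{VS} obtained all $g$-gap solutions of the
Korteweg-de Vries equation (KdV) from the scalar dressing chain of period
$2g+1$. Adler \cite[Section 1]{A00} proposed the periodic lattice (\ref{BT})
as the counterpart of that chain for KP, and asked whether it gives all
algebro-geometric solutions.

Much is known about equations (\ref{y}), (\ref{t}) without the periodic
closure. Their theta-functional solutions are built from a curve with a
meromorphic function of degree $N+1$, which also provides the local
parameter \cite{DMKM,Kalla}. Kalla \cite[Section 4.6]{Kalla} notes that this
restricts Krichever's data \cite{K77}, where the local parameter is
arbitrary. Miller \cite{Miller} showed that the KP hierarchy is approximated
by the vector NLS hierarchies as $N\to\infty$. Helminck and van de Leur
\cite{HL} described the vector constraint in the Segal-Wilson Grassmannian
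and identified it with the rational reductions of \cite{K95}. We borrow from
these works both the use of a global function in place of the local
parameter and the interpretation of $N$ as a codimension.

The first goal of this paper is to answer Adler's question. In Sections
\ref{op} and \ref{ag} we prove that the periodic lattices generate exactly
the algebro-geometric solutions of rank one, and that $N=g$, $K\le2g$
suffice in genus $g\ge1$. In particular, a higher rank solution \cite{KN} is
generated only if it also admits rank one data.

The second goal is to find how large the lattice has to be. Section
\ref{smooth} shows that neither of the two bounds can be lowered. In Section
\ref{gen} we find all types of a general solution of genus $g\ge3$. Section
\ref{real} treats real vectors $\psi,\phi$, as in the setting of \cite{A00}.

%--------------------------------------------------------------------------
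\section{Commuting operators}\label{op}

Put $\pa=\pa_x$, $t_2=y$, $t_3=t$. A \emph{Lax operator} is a
pseudodifferential operator $L=\pa-\frac12u\pa^{-1}+\dots$ which commutes
with
\[
 \nabla_n=\pa_{t_n}-B_n,\qquad B_n=(L^n)_+,\qquad n=2,3.
\]
Then $[\nabla_2,\nabla_3]=0$, and the \emph{potential} $u$ solves
(\ref{KP}). We abbreviate $\sum_a\psi^a\pa^{-1}\phi^a$ to
$\psi\pa^{-1}\phi$. For a differential operator $D$,
\begin{equation}\label{minus}
 (D\,\psi\pa^{-1}\phi)_-=D(\psi)\pa^{-1}\phi,\qquad
 (\psi\pa^{-1}\phi\,D)_-=\psi\pa^{-1}D^*(\phi).
\end{equation}
If $L=\pa+\psi\pa^{-1}\phi$, then (\ref{y}), (\ref{t}) read
\begin{equation}\label{lin}
 \psi_{t_n}=B_n\psi,\qquad \phi_{t_n}=-B_n^*\phi,
\end{equation}
and by (\ref{minus}) they imply that $L$ is a Lax operator.

The lattice (\ref{BT}) is equivalent to
\begin{equation}\label{T}
 \psi_{j+1}=T_j\psi_j,\quad \phi_j=T_j^*\phi_{j+1},\quad
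 T_j=\pa+f_j,\quad f_j=-\<\psi_j,\phi_{j+1}\>-\beta_j.
\end{equation}
For $L_j=\pa+\psi_j\pa^{-1}\phi_j$ these relations give
\begin{equation}\label{TL}
 L_{j+1}T_j-T_jL_j
 =f_{j,x}+\<\psi_{j+1},\phi_{j+1}\>-\<\psi_j,\phi_j\>
 =(f_j+\<\psi_j,\phi_{j+1}\>)_x=0.
\end{equation}

For a pseudodifferential operator $X$, let $r(X)$ be the least order of a
monic differential operator $\Delta$ such that $\Delta X$ is differential.
Equivalently, $r(X)$ is the dimension of the span of $(\pa^iX)_-$, $i\ge0$,
over the field of meromorphic functions.

\begin{theorem}\label{th:op}
A solution $u$ is of type $(N,K)$ if and only if it is the potential of a
Lax operator $L$ such that $r(L)\le N$ and the operators $\nu(L)$, $L\nu(L)$
are differential for some series $\nu=k^K+\dots\in\Comp((k^{-1}))$.
\end{theorem}

\begin{proof}
Consider a periodic solution of the lattice and let $L=L_0$. Then
$r(L)\le N$ by (\ref{minus}), and $M=T_{K-1}\cdots T_0$ commutes with $L$ by
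(\ref{TL}). The differential operator
\[
 T_{j,t_n}-(L_{j+1}^n)_+T_j+T_j(L_j^n)_+
 =f_{j,t_n}+(L_{j+1}^n)_-T_j-T_j(L_j^n)_-
\]
has order at most zero and annihilates $\psi_j$. So it vanishes if
$\psi_j\not\equiv0$. If $\psi_j\equiv0$, then all $\psi_i$ vanish, all $f_i$
are constant, and the operator is again zero. Hence $M$ commutes with
$\nabla_2,\nabla_3$ as well. Expanding $M$ in powers of $L$, we get
$M-1=\nu(L)$ with constant coefficients. Finally, $M\psi_0=\psi_0$, so
$(M-1)L$ is differential by (\ref{minus}).

We prove the converse in three steps. Put $M=\nu(L)+1$ and $G=L\nu(L)$.

\emph{Step 1: the vectors $\psi,\phi$.} The differential operators $D$ for
which $DL$ is differential form a left ideal, generated by a monic $\Delta$
of order $r(L)$. This ideal is preserved by $D\mapsto[\nabla_n,D]$.
Therefore $\nabla_2,\nabla_3$ define a flat connection on $\ker\Delta$. Let
$\psi^a$ be a horizontal basis. The variation of constants formula has the
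form $\Delta^{-1}=\psi\pa^{-1}\eta$, so the identity
$L=\Delta^{-1}(\Delta L)$ and (\ref{minus}) give $L=\pa+\psi\pa^{-1}\phi$.

The Wronskian of the $\psi^a$ is nonzero, so $\psi\pa^{-1}\zeta=0$ implies
$\zeta=0$. Taking the negative parts of $[\nabla_n,L]$, $(M-1)L$ and
$L(M-1)$, we obtain (\ref{lin}) and
\begin{equation}\label{Mpsi}
 M\psi=\psi,\qquad M^*\phi=\phi.
\end{equation}
If $r(L)<N$, we add zero components.

\emph{Step 2: the lattice.} Let $E$ be the $K$-dimensional space of common
solutions of $M\chi=\nabla_2\chi=\nabla_3\chi=0$. The operator $G$ acts on
$E$. Choose an invariant complete flag $0=E_0\subset\dots\subset E_K=E$, and
denote by $-\beta_j$ the eigenvalue of $G$ on $E_{j+1}/E_j$. Let $M_j$ be the
monic operator of order $j$ annihilating $E_j$. Then $M_{j+1}=T_jM_j$ for
some $T_j=\pa+f_j$, and $M=M'_jM_j$ with $M'_j=T_{K-1}\cdots T_j$. Define
\[
 \psi_j=M_j\psi,\qquad \phi_j=(M'_j)^*\phi,\qquad L_j=M_jLM_j^{-1},
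 \qquad 0\le j\le K.
\]
The first two relations (\ref{T}) hold by construction, and (\ref{Mpsi})
gives $\psi_K=\psi_0=\psi$, $\phi_K=\phi_0=\phi$.

Suppose that $L_j=\pa+\psi_j\pa^{-1}\phi_j$, which is true for $j=0$. We have
$M_jMM_j^{-1}=DT_j$ with $D=M_jM'_{j+1}$, and
$D^*\phi_j=(M'_{j+1})^*M^*\phi=\phi_{j+1}$. Using (\ref{minus}) and
$\pa^{-1}\phi_{j+1}T_j=\phi_{j+1}+\pa^{-1}\phi_j$, we find
\[
 M_jGM_j^{-1}=L_jDT_j-L_j
 =\bigl((L_jD)_+-1\bigr)T_j+f_j+\<\psi_j,\phi_{j+1}\>.
\]
Multiply by $M_j$ on the right and apply the resulting identity of
differential operators to $\chi\in E_{j+1}\setminus E_j$. Since
$M_j\chi\ne0$ and $T_jM_j\chi=0$, we get
$-\beta_j=f_j+\<\psi_j,\phi_{j+1}\>$. Now (\ref{TL}) shows that
$L_{j+1}=\pa+\psi_{j+1}\pa^{-1}\phi_{j+1}$. By induction, (\ref{T}) holds for
all $j$.

\emph{Step 3: the flows.} We have $M_j\nabla_nM_j^{-1}=\pa_{t_n}-B_{n,j}$,
where
\[
 B_{n,j}=(M_{j,t_n}+M_jB_n)M_j^{-1}.
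\]
The operator in parentheses annihilates $E_j$, so $B_{n,j}$ is differential.
It differs from $L_j^n$ by an operator of negative order, so
$B_{n,j}=(L_j^n)_+$. This proves (\ref{lin}) for $\psi_j$. The equation for
$\phi_j$ follows from the adjoint of the identity
$\nabla_nM'_j=M'_j(\pa_{t_n}-B_{n,j})$.
\end{proof}

%--------------------------------------------------------------------------
\section{Algebro-geometric solutions}\label{ag}

We use Krichever's construction \cite{K77} in the form which allows singular
curves, see \cite{Mum} and \cite[Sections 5, 6]{SW}. The \emph{spectral data}
$(\Gamma,P,k,F)$ consist of a reduced irreducible projective curve $\Gamma$
of arithmetic genus $g$, a smooth point $P$, an arbitrary local parameter
$k^{-1}$ at $P$, and a torsion-free sheaf $F$ of rank one with
$h^0(F)=h^1(F)$. Let $A$ be the ring of regular functions on
$\Gamma\setminus P$.

Put $\theta=kx+k^2y+k^3t$, and let $F(x,y,t)$ be the twist of $F$ by the line
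bundle with transition function $e^\theta$ around $P$. Its sections with a
pole at $P$ only, expanded in a fixed trivialization of $F$, form an
$A$-module $W=W(x,y,t)\subset\Comp((k^{-1}))$. We need the following known
facts.

\begin{enumerate}
\item[(a)] For every $F$, one has $h^0(F(x,0,0))=0$ for all $x$ outside a
discrete set \cite[Proposition 8.6]{SW}.
\item[(b)] Where $h^0(F(x,y,t))=0$, the space $W$ contains a unique series
$1+\sum_{i\ge1}\xi_ik^{-i}$. The $\xi_i$ are meromorphic on $\Comp^3$. If
$S=1+\sum\xi_i\pa^{-i}$ and $\Psi=Se^\theta$, then $L=S\pa S^{-1}$ is a Lax
operator, and the series $e^{-\theta}\pa^i\Psi$, $i\ge0$, form a basis of
$W$.
\item[(c)] Conversely, let $L$ be a Lax operator, and let $a(L)$, $b(L)$ be
differential for two series $a,b\in\Comp((k^{-1}))$ of coprime positive
orders, with $k\in\Comp(a,b)$. Then $L$ comes from spectral data with
$A=\Comp[a,b]$. At fixed $y,t$ this is the classification of commutative
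rings of rank one \cite{K77,Mum,SW}. It extends to all $y,t$ because the Lax
equations determine the Taylor series of $L$ in these variables.
\end{enumerate}
The potentials of the operators in (b) are the \emph{algebro-geometric
solutions of rank one}.

At a given point $(x,y,t)$, the map $X\mapsto e^{-\theta}X\Psi$ identifies
symbols of pseudodifferential operators with Laurent series. By (b), it sends
the differential operators onto $W$, and the operators $\pa^i\lambda(L)$ to a
basis of $\lambda W$. Hence, for $\lambda\in\Comp((k^{-1}))$ and generic
$x,y,t$,
\begin{equation}\label{rank}
 r(\lambda(L))=n(\lambda,W):=\dim(\lambda W+W)/W,
\end{equation}
cf.\ \cite{HL}. In particular, $\lambda(L)$ is differential if and only if
$\lambda W\subset W$.

Call a pair $(\lambda,\nu)$ of rational functions on $\Gamma$
\emph{admissible of order $K\ge1$} if
\begin{equation}\label{adm}
 \lambda=k+O(k^{-2}),\qquad \nu=k^K+O(k^{K-1}),\qquad \nu,\ \lambda\nu\in A.
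\end{equation}
In this case $\lambda^2=k^2+O(k^{-1})$ and
$\lambda^3=k^3+\mathrm{const}+O(k^{-1})$. Thus $\lambda(L)$ is a Lax operator
with the same potential as $L$. Expanding $\nu$ in powers of $\lambda$ and
applying Theorem \ref{th:op} to $\lambda(L)$, we see that
\begin{equation}\label{suff}
 u\ \text{is of type}\ (N,K)\ \text{for every}\ N\ge n(\lambda,W).
\end{equation}

\begin{theorem}\label{th:main}
A solution of KP is generated by a periodic lattice (\ref{BT}) if and only if
it is algebro-geometric of rank one. If its spectral curve has arithmetic
genus $g\ge1$, then it is of type $(g,K)$ for some $K\le2g$.
\end{theorem}

\begin{proof}
The ``only if'' part follows from Theorem \ref{th:op} and (c) with $a=\nu$,
$b=k\nu$. Conversely, consider any spectral data. If $g=0$, then
$A=\Comp[z]$, where $k=z+b+c/z+O(z^{-2})$. The pair $\lambda=z+b+c/z$,
$\nu=z$ gives type $(1,1)$.

Let $g\ge1$. It is enough to find a rational function $\lambda=k+O(k^{-2})$
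such that
\begin{equation}\label{ng}
 n(\lambda,U)\le g
\end{equation}
for every finitely generated torsion-free $A$-module $U$ of rank one. Indeed,
$h^0(\mathcal O(2gP))\ge g+1$. So, by (\ref{ng}) with $U=A$, some nonzero
$\nu\in A$ of order $K\le2g$ satisfies $\lambda\nu\in A$. It is not constant,
since for $g\ge1$ the ring $A$ has no element of order one. After scaling
$\nu$, the claim follows from (\ref{suff}) and (\ref{ng}) with $U=W$.

Let $\tilde\Gamma$, $\tilde A$ be the normalizations, $\tilde g$ the genus of
$\tilde\Gamma$, and $\delta=\dim\tilde A/A=g-\tilde g$. Put
$\tilde U=\tilde AU$. At a point $p\in\Gamma\setminus P$, the module
$\tilde U_p$ is generated over the semilocal ring $\tilde A_p$ by a general
element $w\in U_p$. Thus $A_pw\subset U_p\subset\tilde A_pw$. It follows that
$\dim\tilde U/U\le\delta$, with equality only if $U$ is invertible. If
$\lambda$ has $d$ poles on $\tilde\Gamma\setminus P$, counted with
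multiplicity, then
\begin{equation}\label{nd}
 n(\lambda,U)\le\dim(\lambda\tilde U+\tilde U)/U=d+\dim\tilde U/U.
\end{equation}

\emph{Case $\tilde g\ge1$.} By (\ref{nd}), it suffices to achieve
$d\le\tilde g$. Let $\Omega$ be the canonical bundle of $\tilde\Gamma$ and
\[
 V=\{\omega\in H^0(\Omega(2P)):\ \res_Pk\omega=0\}.
\]
Let $Q$ be an effective divisor not containing $P$. By Serre duality, a
function $\lambda=k+O(k^{-2})$ whose other poles are bounded by $Q$ exists if
and only if $H^0(\Omega(2P-Q))\subset V$.

The space $H^0(\Omega(2P))$ has dimension $\tilde g+1$ and no base points.
Some holomorphic differential does not vanish at $P$, and so does not lie in
$V$. Hence $V$ is a hyperplane and contains differentials with a double pole.
If all elements of $V$ vanish at a point $p\ne P$, take $Q=p$. Otherwise, by
Bertini's theorem, a general $\omega\in V$ has a double pole and $2\tilde g$
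simple zeros. Only the multiples of $\omega$ vanish at all these zeros, so the
zeros impose $\tilde g$ conditions on $H^0(\Omega(2P))$. Take for $Q$ a set of
$\tilde g$ of them which impose independent conditions.

\emph{Case $\tilde g=0$.} Here $\tilde A=\Comp[z]$, $\delta=g$, and
$k=z+b+c/z+O(z^{-2})$. The normalization map either identifies two points or
has zero derivative somewhere. After a shift of $z$, this means that
\[
 A\subset A_1=\Comp+(z^2-\varepsilon^2)\Comp[z]
\]
for some $\varepsilon$, and $\dim A_1/A=g-1$. Put
\[
 \lambda=z+b+\frac{c}{z-a},\qquad a^2=\varepsilon^2+c.
\]
If $c=0$, then $\lambda A_1\subset\Comp[z]$. If $c\ne0$, then
$a\ne\pm\varepsilon$ and $\lambda(\varepsilon)=\lambda(-\varepsilon)$ (for
$\varepsilon=0$ we have $\lambda'(0)=0$ instead). So $\lambda h\in A_1$ for
every $h\in A_1$ with $h(a)=0$. In both cases $n(\lambda,A_1)\le1$. For
invertible $U$ we get
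\[
 n(\lambda,U)=n(\lambda,A)\le\dim(\lambda A_1+A_1)/A\le1+(g-1).
\]
For the remaining $U$, the same bound follows from (\ref{nd}).
\end{proof}

\paragraph{Example 1.} Let $\Gamma$ be an elliptic curve with flat coordinate
$z$, let $P=0$ and $k=z^{-1}+b+cz+O(z^2)$. Choose $a$ with $\wp(a)=c$. The
pair
\[
 \lambda=\zeta(z)-\zeta(z-a)-\zeta(a)+b,\qquad \nu=\wp(z)-c
\]
is admissible. Thus every smooth genus one solution comes from the scalar
lattice of period two.

%--------------------------------------------------------------------------
\section{Smooth curves}\label{smooth}

A lattice generating a given $u$ could, a priori, have a spectral curve
unrelated to the one from which $u$ was built. To obtain lower bounds on $N$
and $K$ we must exclude this.

\begin{lemma}\label{l:uniq}
If the Lax operators $L$, $L'$ of two sets of spectral data have the same
potential, then $L'=\lambda(L)$ for a formal series $\lambda=k+O(k^{-2})$
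with constant coefficients.
\end{lemma}

\begin{proof}
Suppose that $L'-\lambda(L)=h\pa^{-s}+\dots$ for some $s\ge2$ and some
Laurent polynomial $\lambda=k+O(k^{-2})$. This holds for $\lambda=k$, $s=2$.
It suffices to prove that $h$ is constant, for then we can add $hk^{-s}$ to
$\lambda$ and continue. Both $L'$ and $\lambda(L)$ commute with
$\pa_y-\pa^2+u$. The leading term of the commutator with their difference
gives $h_x=0$. So $h$ is a meromorphic function of $(y,t)\in\Comp^2$.

Let $J$ be the compactified Jacobian of $\Gamma$, which parametrizes the
sheaves $F$. It is projective \cite{AK}. Let $J^\circ$ be the open subset
where $h^0=0$. The value at $(x,y,t)$ of any coefficient of $L$, or of any of
its $x$-derivatives, is a continuous function of the point
$F(x,y,t)\in J^\circ$. Indeed, in a holomorphic family of sheaves without
cohomology the normalized section in (b) depends holomorphically on the
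parameters, and a change of trivialization does not affect $L$. The same
applies to $L'$ and its compactified Jacobian.

Take any sequence $(y_m,t_m)$ of points where $h$ is holomorphic. After
passing to a subsequence, $F(0,y_m,t_m)$ and $F'(0,y_m,t_m)$ converge to some
sheaves $F_\infty$ and $F'_\infty$. By (a), there is an $x_0$ such that
neither $F_\infty(x_0,0,0)$ nor $F'_\infty(x_0,0,0)$ has sections. Evaluating
$h$ at $(x_0,y_m,t_m)$, we see that it has a finite limit along this
subsequence. Therefore $h$ is bounded, and hence constant.
\end{proof}

\begin{theorem}\label{th:smooth}
A solution with a smooth spectral curve $\Gamma$ is of type $(N,K)$ if and
only if $\Gamma$ carries an admissible pair of order $K$ in which $\lambda$
has degree at most $N+1$. In particular, the types do not depend on $F$.
\end{theorem}

\begin{proof}
On a smooth curve, $n(\lambda,W)$ is the number of poles of $\lambda$ outside
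$P$. So sufficiency is (\ref{suff}). Conversely, let $L'$ and $\nu'$ be given
by Theorem \ref{th:op}. By (c) and Lemma \ref{l:uniq}, $L'=\lambda(L)$. Put
$\nu=\nu'(\lambda)$. The operators $\nu(L)$ and $(\lambda\nu)(L)$ are
differential, so the series $\nu$ and $\lambda\nu$ preserve $W$. Since $W$ is
an invertible $A$-module, they belong to $A$. Thus $\lambda$ is rational, and
by (\ref{rank}) it has $r(L')\le N$ poles outside $P$.
\end{proof}

\paragraph{Example 2.} The $g$-gap solutions of KdV correspond to the smooth
curves $w^2=\prod_{i=0}^{2g}(v-v_i)$ with $P=\infty$ and $k=\sqrt v$. An
element of $A$ of odd order has order at least $2g+1$. One of $\nu$,
$\lambda\nu$ has odd order, so $K\ge2g$. Further, $\lambda$ has a simple pole
at $P$, so it is not a function of $v$. Hence $v$ and $\lambda$ generate the
function field, and the Castelnuovo-Severi inequality gives
$g\le(2-1)(\deg\lambda-1)\le N$. Thus \emph{both bounds of Theorem
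\ref{th:main} are sharp in every genus $g\ge1$.}

%--------------------------------------------------------------------------
\section{General curves}\label{gen}

Let $\Gamma$ be smooth, and fix a local parameter $z$ at $P$. For a function
with a simple pole at $P$, define the number $c(\lambda)$ by
\[
 \lambda=\alpha\bigl(z^{-1}+b+c(\lambda)z+O(z^2)\bigr).
\]
Call the pairs $(\lambda,\nu)$ and $(\alpha\lambda+b,\alpha'\nu)$, with
$\alpha\alpha'\ne0$, \emph{equivalent}. Equivalence preserves the conditions
$\nu,\lambda\nu\in A$. Up to equivalence, the first condition in (\ref{adm})
says that $c(\lambda)=c(k)$. A \emph{general} pointed curve means one from a
nonempty Zariski open subset of the moduli space $\mathcal M_{g,1}$. In
particular, $P$ is then not a Weierstrass point.

\begin{theorem}\label{th:gen}
Let $(\Gamma,P)$ be a general pointed curve of genus $g\ge3$. There is a
finite set $\Sigma\subset\Comp$ with the following property. For every $k$
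with $c(k)\notin\Sigma$ and every $F$, the corresponding solution is of type
$(N,K)$ if and only if
\begin{equation}\label{region}
 2N\ge g+1,\qquad K\ge g+2,\qquad N+K\ge2g+1.
\end{equation}
\end{theorem}

We use the Brill-Noether theorems for pencils \cite[Chapter V, (1.1) and
(1.5)]{ACGH}. Let $G^1_d$ be the variety of pencils of degree $d\le g$, let
$W^1_d\subset\Pic^d$ be the set of line bundles with $h^0\ge2$, and put
$\rho=2d-g-2$. If $\rho\ge0$, both varieties are nonempty and all their
components have dimension at least $\rho$. On a general curve, $G^1_d$ has
dimension $\rho$ if $\rho\ge0$ and is empty if $\rho<0$.

The next estimate is proved by the method commonly used for families of plane
curves, see \cite[Section 3B]{HM}.

\begin{lemma}\label{l:dim}
Let $e,\kappa\ge1$, $n\ge0$ and $e+n\le g$. On a general $(\Gamma,P)$ of
genus $g\ge3$, consider the pairs with $\nu,\lambda\nu\in A$ such that $\nu$
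has order $\kappa$, while $\lambda$ has a pole of order $e$ at $P$ and $n$
other poles, counted with multiplicity. Their equivalence classes form a set
of dimension at most $e+n+\kappa-2g-1$.
\end{lemma}

\begin{proof}
Let $\mathcal H$ be an irreducible algebraic family of pairwise nonisomorphic
quadruples $(\Gamma,P,\lambda,\nu)$ of this kind which dominates
$\mathcal M_{g,1}$. We have $\dim\mathcal M_{g,1}=3g-2$, and the equivalence
classes have dimension three. So it suffices to prove that
$\dim\mathcal H\le g+e+n+\kappa$.

For a general member of $\mathcal H$, the map $(\lambda,\nu)$ is birational
onto its image. Otherwise $\Comp(\lambda,\nu)=\Comp(h)$ for some $h$, because
a general curve is not a multiple cover of a curve of positive genus. Since
$P$ is the only pole of $\nu$, we may choose $h\in A$. Then
$g+1\le\deg h\le\deg\lambda=e+n$, a contradiction.

Shrink $\mathcal H$ so that it is smooth and the zeros and poles of $\lambda$
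and $\nu$ locally form disjoint sections with constant multiplicities. To a
tangent vector $\delta$ assign the meromorphic differential
\[
 \sigma=\delta\lambda\,d\nu-\delta\nu\,d\lambda
\]
on $\Gamma$. It does not depend on the local trivialization of the family of
curves used to compute $\delta\lambda$ and $\delta\nu$. Take a coordinate $z$
centered at one of the sections. If $\lambda$ and $\nu$ are $z^{-a}$ and
$z^b$ times units, then $\sigma=O(z^{b-a-1})\,dz$. At the poles of $\lambda$
other than $P$ we have $b\ge a$. So $\sigma$ has a pole of order at most
$e+\kappa+1$ at $P$, at most simple poles at the other poles of $\lambda$,
and no further poles. Such differentials form a space of dimension at most
$g+e+n+\kappa$.

Finally, the map $\delta\mapsto\sigma$ is injective at a general point.
Otherwise we could integrate a vector field lying in its kernel. This would
give a one-parameter subfamily on whose total space $d\lambda\wedge d\nu=0$.
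The image curve would be constant in this subfamily, and by birationality so
would the quadruple.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:gen}]
\emph{Necessity.} By Theorem \ref{th:smooth}, we must show that $c(\lambda)$
takes only finitely many values on the pairs violating (\ref{region}). Let
$\deg\lambda=n+1$, where $n\le N$.

If $2N\le g$, then $\rho=2n-g\le0$. There are finitely many such pencils, and
each determines $c(\lambda)$.

The orders $K\le g$ do not occur. If $K=g+1$, fix $\nu_0,w_0\in A$ of orders
$g+1$ and $g+2$. Up to equivalence,
\[
 \lambda=\frac{w_0+\mathrm{const}}{\nu_0+\mathrm{const}}
 =\frac{w_0}{\nu_0}+O(z^g),
\]
so $c(\lambda)=c(w_0/\nu_0)$.

If $K\ge g+2$ and $N+K\le2g$, then Lemma \ref{l:dim} applies with $e=1$. It
gives finitely many classes, since $n+K-2g\le0$.

\emph{Sufficiency.} We may assume that $N\le g-1$, because replacing a larger
$N$ by $g-1$ preserves (\ref{region}). Once $\lambda$ is found, the
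Riemann-Roch theorem provides $\nu$ of any order $K\ge N+2g$. So only finitely
many pairs $(N,K)$ need to be considered. We fix one of them and show that
$c(\lambda)$ omits only finitely many values. Put
\[
 \rho=2N-g\ge1,\qquad m=K-N\ge3,\qquad s=N+K-2g=\rho+m-g\ge1.
\]
Let $\mathcal X$ be the variety of pairs consisting of a pencil in a line
bundle $\Lambda$ of degree $N+1$ and an effective divisor $Z$ of degree $m$,
such that $\Lambda(Z)\cong\mathcal O((K+1)P)$. It is locally defined by $g$
equations in $G^1_{N+1}\times\mathrm{Sym}^m\Gamma$, so its components have
dimension at least $s$. Let $\mathcal X_1\subset\mathcal X$ be the locus where
the pencil contains a divisor $\ge2P$. It is locally defined by one more
equation, so its components have dimension at least $s-1$.

\emph{Step 1: $\mathcal X_1$ is nonempty.} Take a component $Y$ of
$W^1_{N+1}$ and put
\[
 Y_P=\{\Lambda\in Y:\ h^0(\Lambda(-2P))\ge1\}.
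\]
We claim that $Y_P$ is nonempty and has dimension at least $\rho-1$. If
$h^0\ge3$ on $Y$, then $Y_P=Y$. Otherwise a general $\Lambda\in Y$ defines a
single pencil. Its Wronskian divisor belongs to $|\Omega\otimes\Lambda^2|$ and
is supported at the points $p$ with $h^0(\Lambda(-2p))\ge1$. Since
$\dim Y\ge1$, the bundle $\Omega\otimes\Lambda^2$ varies, so these divisors
are not supported in a fixed finite set. Hence the hypersurface which they
sweep out in $Y\times\Gamma$ has a component mapping onto $\Gamma$. Its fibre
over $P$ has dimension at least $\dim Y-1$, and lies in $Y_P$ by
semicontinuity. This proves the claim.

The curve generates its Jacobian. So adding the curve to a proper irreducible
closed subvariety of the Jacobian raises the dimension by one. Since
$\rho-1+m\ge g$, the bundles $\Lambda(Z)$ with $\Lambda\in Y_P$ and
$Z\in\mathrm{Sym}^m\Gamma$ fill $\Pic^{K+1}$. Thus
$\mathcal X_1\ne\emptyset$.

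\emph{Step 2: the strata of $\mathcal X$.} For a point of $\mathcal X$, write
the base divisor of the pencil as $bP+C$, and $Z=lP+Z'$, where $C$ and $Z'$ do
not contain $P$. The moving part of the pencil is given by a function
$\lambda$ with polar divisor $eP+Q$, where $e\ge1$ and $P\notin Q$. Then
\[
 n:=\deg Q=N+1-b-e-\deg C,\qquad
 Q+C+Z'\sim\kappa P,\quad \kappa=K+1-b-e-l.
\]
If $\kappa=0$, then $Q=0$ and $\lambda\in A$ has order $e\le g$, which is
impossible. So the function $\nu$ with divisor $Q+C+Z'-\kappa P$ is
nonconstant, and $(\lambda,\nu)$ is a pair as in Lemma \ref{l:dim}. Its class
determines the point of $\mathcal X$ up to finitely many choices. Hence the
stratum with given $b$, $e$, $l$, $\deg C$ has dimension at most
\begin{equation}\label{strata}
 e+n+\kappa-2g-1=s-\bigl(2b+(e-1)+l+\deg C\bigr).
\end{equation}
It follows that the stratum $\mathcal X^\circ$ with $e=1$, $b=l=\deg C=0$ is
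dense in every component of $\mathcal X$. Its points give pairs with
$\deg\lambda=N+1$ and $\kappa=K$. On $\mathcal X_1$ we have $b\ge1$ or
$e\ge2$. By Step 1 and (\ref{strata}), there is a point
$\xi\in\mathcal X_1$ with $b=0$ and $e=2$.

\emph{Step 3: $c$ is not constant.} Near $\xi$ the point $P$ is not a base
point. So the pencil is given by a function
\[
 1/\lambda=h_1z+h_2z^2+h_3z^3+\dots
\]
whose coefficients are holomorphic on $\mathcal X$, with $h_1(\xi)=0$ and
$h_2(\xi)\ne0$. On $\mathcal X^\circ$ we have
\[
 c(\lambda)=(h_2^2-h_1h_3)/h_1^2,
\]
which tends to infinity at $\xi$. Thus $c$ is a nonconstant regular function
on an irreducible component of $\mathcal X^\circ$. Its image is an infinite
constructible subset of $\Comp$, and so has finite complement.
\end{proof}

%--------------------------------------------------------------------------
\section{Real lattices}\label{real}

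Call the spectral data \emph{real} if $\Gamma$, $P$, $k$ and $F$ are defined
over $\Real$. Then $L$ has real coefficients for real $x,y,t$. The
construction of Theorem \ref{th:op} may still give complex $\beta_j$. This
can be avoided at the cost of losing the bound on the period.

\begin{theorem}\label{th:real}
A solution with real spectral data on a smooth curve of genus $g$ is
generated, near a generic real point, by a periodic lattice (\ref{BT}) with
$\psi_j,\phi_j\in\Real^{g+1}$ and $\beta_j\in\Real$.
\end{theorem}

\begin{proof}
The set $\Gamma(\Real)$ is infinite and $h^0(\Omega(2P))=g+1$. So there are
distinct real points $Q_1,\dots,Q_{g+1}\ne P$ with
$H^0(\Omega(2P-\sum Q_a))=0$. As in Section \ref{ag}, there is a function
$\lambda=k+O(k^{-2})$ whose other poles are at most simple poles at the $Q_a$.
Averaging with its conjugate makes $\lambda$ real.

Suppose that we have a real function $\mu=k^K+\dots\in A$, with $K\ge1$, all
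of whose zeros $p_i$ are real, and with $\mu(Q_a)=1$ for all $a$. Then
$(\lambda,\mu-1)$ is admissible. Apply the proof of Theorem \ref{th:op} to
$\lambda(L)$. There $M=\mu(L)$, so the algebra $A/(\mu)$ acts on $E$. The
operator $G$ represents $\lambda(\mu-1)$, so its eigenvalues are among the
real numbers $-\lambda(p_i)$. Hence the flag in Step 2 can be chosen real, as
can the basis $\psi^a$ in Step 1. The resulting lattice is real.

It remains to construct $\mu$. Put $Q_0=P$. Consider the generalized Jacobian
with modulus $Q_0+\dots+Q_{g+1}$ \cite[Chapter V]{Serre}. It classifies line
bundles of degree zero with nonzero vectors chosen in the fibres at the $Q_a$,
up to a common factor. Its group of real points $\mathcal G$ is an extension
of a compact group by $(\Real^*)^{g+2}/\Real^*$. So the map
$(s_a)\mapsto(\log|s_a|)$ extends to a proper homomorphism
\[
 \ell:\mathcal G\to\Real^{g+2}/\Real(1,\dots,1).
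\]
For a real point $p$ different from the $Q_a$, let $\alpha(p)\in\mathcal G$ be
the bundle $\mathcal O(p-P)$ with the vector $k^{-1}$ at $P$ and the vector
$1$ at the other $Q_a$. A relation $\sum_{i=1}^K\alpha(p_i)=0$ means precisely
that the required function with zeros $p_i$ exists: $1/\mu$ is then the
trivializing section. This function is unique, and therefore real.

Let $z_a$ be a local parameter at $Q_a$. As $p\to Q_a$, the chosen vector at
$Q_a$ vanishes to first order relative to a continuous frame of
$\mathcal O(p-P)$, while the other vectors have nonzero limits. Thus
\[
 \ell(\alpha(p))=e_a\log|z_a(p)|+O(1),
\]
where $e_a$ are the images of the standard basis vectors. They span the target
of $\ell$ and their sum is zero. Hence, for real points $p'_a$ close enough to
the $Q_a$, every vector is a nonnegative combination of the
$\ell(\alpha(p'_a))$.

The map $\alpha$ is a translate of the Abel map, whose image generates the
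generalized Jacobian, and real points are Zariski dense in $\Gamma$. So the
semigroup $\mathcal S$ of nonempty sums of elements $\alpha(p)$ has an
interior point $\gamma$. Write $-\ell(\gamma)=\sum\tau_a\ell(\alpha(p'_a))$
with $\tau_a\ge0$. The elements
\[
 \gamma_m=m\gamma+\sum_a\lfloor m\tau_a\rfloor\alpha(p'_a),\qquad m\ge1,
\]
lie in a compact set. So $\epsilon=\gamma_{m'}-\gamma_m$ is arbitrarily close
to zero for suitable $m'>m$. It is a sum of elements of $\mathcal S$, at least
one of which is $\gamma$. Replacing this summand by
$\gamma-\epsilon\in\mathcal S$, we obtain $0\in\mathcal S$.
\end{proof}

%--------------------------------------------------------------------------
\section{Concluding examples}

We finish with the smallest lattices allowed by Theorem \ref{th:gen}.

\paragraph{Example 3.} A general solution of genus three is of type $(N,K)$
exactly when $N\ge2$ and $K\ge5$. It is thus generated by the two-component
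lattice of period five, and by no scalar lattice. In genus four the conditions
are $N\ge3$ and $K\ge6$. From genus five on, components can be traded for
period. For instance, the minimal types for $g=5$ are $(3,8)$ and $(4,7)$.

\paragraph{Example 4.} The product $N(2g+1-N)$ increases for $N\le g-1$, and
for larger $N$ the period stays at least $g+2$. So the least number of degrees
of freedom needed for a general solution of genus $g\ge3$ is
\[
 KN=N_0(2g+1-N_0),\qquad N_0=\lfloor g/2\rfloor+1,
\]
which is asymptotic to $3g^2/4$. By Theorem \ref{th:main} and Example 2, the
$g$-gap solutions of KdV need exactly $2g^2$ degrees of freedom, and no
solution of genus $g$ needs more.

%--------------------------------------------------------------------------
\end{document}
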